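\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathbb{A}_T}
\newcommand{\Ab}{\overline{\mathbb{A}}_T}
\newcommand{\op}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

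\begin{document}
\title[Vortex dynamics with vanishing viscosity]{Sample-path large deviation principle for 2-D stochastic vortex dynamics with vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ point vortices on the torus, driven by independent Brownian motions of viscosity $\nu_n$, when $n\to\infty$ and $\nu_n\to0$. The formal limit is the 2-D Euler equation. We prove a full sample-path large deviation principle for the empirical measure at speed $n/\nu_n$. It holds for every sequence $\nu_n\to0$, for the Biot--Savart kernel without cut-off, and with no energy or entropy condition on the initial data. The rate function does not depend on $(\nu_n)$. It is the lower semicontinuous envelope of the control cost of the Euler equation on smooth paths. It equals the control cost itself on Onsager's critical class, on point vortices and on regular vortex sheets. The proof rests on two estimates for the $n$-particle semigroup which are uniform in $n$: a weighted $L^2$ bound, and a Harnack-type inequality showing that the microscopic state can be changed at negligible cost.
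\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the large deviations of randomly forced point vortices around the two-dimensional Euler equation.

Let $\T^2=\R^2/\Z^2$, let $\N$ be the Green function, $-\Delta\N=\delta_0-1$, and let $\K=-\nabla^\perp\N$ be the Biot--Savart kernel. The stochastic vortex dynamics with viscosity $\nu$ is
\begin{equation}\label{sde}
dX_i=\frac1n\sum_{j\ne i}\K(X_i-X_j)\,dt+\sqrt{2\nu}\,dB_i,\qquad i=1,\dots,n,
\end{equation}
where the $B_i$ are independent planar Brownian motions. Its empirical measure is $\rho_n(t)=\frac1n\sum_i\delta_{X_i(t)}$.

For fixed $\nu>0$, the limit of $\rho_n$ is the Navier--Stokes equation \cite{Osa86,FHM,JW}. If $\nu=\nu_n\to0$, the formal limit is the Euler equation for the vorticity $\rho-1$,
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho\,\K*\rho)=0 .
\end{equation}
This is the regime of high Reynolds number, for which Onsager \cite{Ons} proposed point vortices as a model of turbulence. For $\nu=0$, convergence to \eqref{euler} has been proved under various assumptions on the initial configuration \cite{GHL,Sch,Ser,Ros,NS}. We determine the exponential rate of the probability that $\rho_n$ follows a prescribed path, whether or not it solves \eqref{euler}.

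\subsection{Particle systems with singular kernel and small noise}
The sample-path large deviation principle (LDP) for weakly interacting diffusions is due to Dawson and G\"artner \cite{DG}. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} extended it to singular kernels milder than the Biot--Savart law. For \eqref{sde} with fixed $\nu$, Feng and \'Swi\c{e}ch \cite{FS} studied the control problem behind the rate function, and Chen and Ge \cite{CG} proved the LDP at speed $n$ for initial data of finite energy. Their paper is our starting point. Hess-Childs \cite{HC} treated sub-Coulomb Riesz flows at fixed temperature, and Ji, Sun and Wu \cite{JSW} the related Dean--Kawasaki equation.

The proofs in \cite{CG,HC} take their a priori regularity from the viscous dissipation of energy. As is pointed out in \cite{HC}, this excludes vanishing noise.

For the joint limit of many particles and small noise, Orrieri \cite{Orr} and Pesce \cite{Pes} proved the LDP for Lipschitz interactions. The best known singular example is Dyson's Brownian motion on the line, for which Guionnet and Zeitouni \cite{GZ} obtained the LDP at speed $n^2$. To our knowledge, no such result was available for the Biot--Savart kernel.

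The difficulty is that neither the energy nor any $L^p$ norm is controlled at speed $n/\nu_n$. For instance, a radial vortex can be shrunk to a point at finite cost. The LDP therefore has to deal with measure-valued solutions of the forced Euler equation, for which there is no general uniqueness or approximation theory. The usual method \cite{KOV} gives an upper bound in terms of weak solutions and a lower bound in terms of regular ones, and leaves a gap between the two. We close the gap by improving the upper bound.

\subsection{Notations and definitions}
A point of $\T^2$ is identified with a shortest representative in $\R^2$, and $x^\perp=(-x_2,x_1)$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then
\begin{equation}\label{kernel}
\K(x)=\zeta(4|x|)\frac{x^\perp}{2\pi|x|^2}+\K_1(x),
\end{equation}
with $\K_1$ smooth, odd and divergence free. In particular
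\begin{equation}\label{kbound}
|\K(x)|\le C/|x|,\qquad |x\cdot\K(x)|\le C|x|^2 .
\end{equation}

The space $\PP=\PP(\T^2)$ of probability measures is compact for the quadratic Wasserstein distance $d$. We fix $T>0$ and give $C([0,T];\PP)$ the distance $d_T=\sup_td$. For $\bx\in\T^{2n}$ let $\rho^\bx=\frac1n\sum_i\delta_{x_i}$. The set of configurations of distinct points is $\X_n$, and $b_i(\bx)=\frac1n\sum_{j\ne i}\K(x_i-x_j)$ is the drift.

On $\X_n$ the function $\mathcal H=\sum_{i<j}\N(x_i-x_j)$ satisfies $b\cdot\nabla\mathcal H=0$ and $\Delta\mathcal H=n(n-1)$. Hence, for every $\nu\ge0$, the solution $\bX$ of \eqref{sde} started at $\bx\in\X_n$ never leaves $\X_n$; see \cite{Tak}. Its law is $P_\bx$.

Following Delort \cite{Del} and Schochet \cite{Sch}, we extend $\gamma\,\K*\gamma$ to all $\gamma\in\PP$ by
\[
\la\varphi,\op(\gamma)\ra=\frac12\iint_{x\ne y}(\varphi(x)-\varphi(y))\cdot\K(x-y)\,\gamma(dx)\gamma(dy).
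\]
The integrand is bounded by $C\|\nabla\varphi\|_\infty$. The \emph{action} of a path $\rho\in C([0,T];\PP)$ is
\begin{equation}\label{action}
\A(\rho)=\inf\Big\{\frac14\int_0^T\!\!\int_{\T^2}|v|^2d\rho(t)\,dt:\ \partial_t\rho+\dv\op(\rho)+\dv(\rho v)=0\Big\},
\end{equation}
where the equation holds in distributions and $\inf\emptyset=\infty$. In the weighted Sobolev notation of \cite{DG,CG}, this is $\frac14\int_0^T\|\partial_t\rho+\dv\op(\rho)\|^2_{-1,\rho(t)}dt$. Its zeros are the weak solutions of \eqref{euler}.

A \emph{vortex path} is a path $\sigma(t)=\sum_km_k\delta_{z_k(t)}$, with finitely many constant weights $m_k>0$ of sum one, and with $H^1$ curves $z_k$ which are distinct at each time. For such a path
\begin{equation}\label{vortexaction}
\A(\sigma)=\frac14\sum_km_k\int_0^T|v_k|^2dt,\qquad v_k=\dot z_k-\sum_{l\ne k}m_l\K(z_k-z_l).
\end{equation}
The \emph{relaxed action} is the lower semicontinuous functional
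\begin{equation}\label{relaxed}
\Ab(\rho)=\lim_{\delta\downarrow0}\ \inf\{\A(\sigma):\ \sigma\text{ is a vortex path},\ d_T(\sigma,\rho)<\delta\}.
\end{equation}

\subsection{Statement of the main results}
\begin{thm}[Large deviation principle]\label{thm:ldp}
Let $\nu=\nu_n>0$ be any sequence tending to $0$. Let $\bX(0)\in\X_n$ be independent of the Brownian motions, and suppose that $\rho_n(0)$ satisfies an LDP in $\PP$ with speed $n/\nu_n$ and rate function $\I_0$. Then $\rho_n$ satisfies an LDP in $C([0,T];\PP)$ with speed $n/\nu_n$ and good rate function
\[
\I_T(\rho)=\I_0(\rho(0))+\Ab(\rho).
\]
That is, for every closed set $A$ and every open set $O$,
\[
\limsup_{n\to\infty}\frac{\nu_n}n\log P(\rho_n\in A)\le-\inf_A\I_T,\qquad
\liminf_{n\to\infty}\frac{\nu_n}n\log P(\rho_n\in O)\ge-\inf_O\I_T .
\]
\end{thm}

The theorem covers arbitrary deterministic configurations with $\rho_n(0)\to\gamma$, for any $\gamma\in\PP$. In that case $\I_0$ is zero at $\gamma$ and infinite elsewhere. It also covers the stationary system of independent uniform points, for which $\I_0=0$. The choice $\nu_n=1/n$ is the scaling of Dyson's Brownian motion.

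\begin{thm}[Identification of the rate function]\label{thm:rate}
\leavevmode
\begin{enumerate}
\item $\A\le\Ab$ on $C([0,T];\PP)$.
\item $\Ab(\rho)=\A(\rho)$ in each of the following cases:
\begin{enumerate}
\item $\rho$ is a vortex path;
\item $\rho$ satisfies
\begin{equation}\label{onsager}
\lim_{\ell\to0}\ \ell^{-2}\int_0^T\!\!\int_{\T^2}\rho(t,B_\ell(x))^2\,\rho(t,dx)\,dt=0;
\end{equation}
\item $\rho$ is a regular vortex sheet: $\rho(t)$ is the image of Lebesgue measure on $\R/\Z$ under an embedding $z(t,\cdot)$, and $z$ is of class $C^2$ on $[0,T]\times\R/\Z$.
\end{enumerate}
\item $\Ab$ is unchanged if the vortex paths in \eqref{relaxed} are replaced by paths with a density in $C^\infty([0,T]\times\T^2)$.
\end{enumerate}
\end{thm}

Let $j_\ell$ be the normalized indicator of $B_\ell(0)$. Condition \eqref{onsager} is equivalent to $\ell^2\int_0^T\|j_\ell*\rho\|_3^3\,dt\to0$. This is the vorticity form of Onsager's critical class $L^3_tB^{1/3}_{3,c_0}$ \cite{CCFS}. It holds if $\rho\in L^3_tL^{3/2}_x$, by Young's inequality and density. It also holds if $\rho\in L^2_tL^2_x$, because $\ell^2\|j_\ell*\rho\|_3^3\le\|\rho\|_2^2\sup_x\rho(B_\ell(x))$. So the explicit formula \eqref{action} applies to every path in the domain of the rate function of \cite{CG}.

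Suppose that the initial configurations are deterministic and converge to $\gamma$. The zeros of $\I_T$ then form a non-empty compact set of weak solutions of \eqref{euler}, and $\rho_n$ leaves a given neighbourhood of this set with probability at most $e^{-cn/\nu_n}$ for large $n$. Every weak solution issued from $\gamma$ which is covered by Theorem \ref{thm:rate}(2) is followed with probability $e^{-o(n/\nu_n)}$.

\begin{rem}
We do not prove that $\Ab=\A$ on all paths. That identity would imply that every weak solution of \eqref{euler} in $C([0,T];\PP)$ is a limit of smooth solutions with vanishing forcing, which we do not know. Theorem \ref{thm:ldp} does not depend on it.
\end{rem}

\subsection{Outline of proof}
For the upper bound we work with the Kolmogorov equation in $\T^{2n}$. Since $b$ is divergence free, the weighted $L^2$ argument of Gaffney \cite{Gaf} and Davies \cite{Dav} applies. As weight we take the value function of the deterministic $n$-vortex control problem. No second derivative of the weight appears, and the result is a Freidlin--Wentzell upper bound with no error term. Passing to a deterministic starting point costs a factor $(C/\nu)^{n/2}$ by Nash's estimate \cite{Nash}, and this is negligible at speed $n/\nu$. The upper bound thus comes directly with $\Ab$.

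For the lower bound, a vortex path is followed by clusters of particles. Their stability comes from a second moment estimate in the manner of Marchioro and Pulvirenti \cite{MP}.

The main obstacle is at time zero. The paths in \eqref{relaxed} start weakly close to $\rho(0)$, but their fine structure is arbitrary, and so is that of $\bX(0)$. The drift sees this structure at all scales. We prove that one fine structure can be turned into any other, in a short time, with probability $e^{-o(n/\nu)}$. Gaussian bounds for vortex generators go back to Osada \cite{Osa87}, but here we need a small constant in the exponent, uniformly in $n$ and $\nu$. We obtain it by following $L^q$ quasi-norms as $q\downarrow0$, an idea of Moser \cite{Mos} and Borell \cite{Bor}, in the differential form of Gross \cite{Gro}. The key observation is that at a suitable small scale almost every pair of vortices is either far apart, and interacts weakly, or nearly coincident, and preserves a Gaussian weight.

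Section \ref{sec:main} proves Theorem \ref{thm:ldp} from four lemmas, which are established in Sections \ref{sec:l2}, \ref{sec:track} and \ref{sec:reset}. Section \ref{sec:rate} proves Theorem \ref{thm:rate}.

\section{Proof of the main theorem}\label{sec:main}
We assume $\nu\le1$ throughout. For $\eps<\frac18$, let $\K^\eps$ be given by \eqref{kernel} with $\zeta(4|x|)$ replaced by $\zeta(4|x|)-\zeta(|x|/\eps)$. This kernel is smooth, odd and divergence free, and it satisfies \eqref{kbound} uniformly in $\eps$. The corresponding process agrees with $\bX$ until two vortices come within distance $\eps$. Its law on a bounded time interval therefore converges to $P_\bx$ in total variation as $\eps\to0$.

\subsection{Exponential tightness}
\begin{lem}\label{lem:short}
For each $\delta>0$ there are $c,C>0$ such that, for all $n$, $\nu$, $\bx\in\X_n$ and $0<h\le c$,
\[
P_\bx\Big(\sup_{t\le h}d(\rho_n(t),\rho^\bx)>\delta\Big)\le Ce^{-cn/(\nu h)} .
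\]
For $\nu=0$ the event is empty. The same statement holds for $\K^\eps$, uniformly in $\eps$.
\end{lem}
\begin{proof}
For smooth $\phi$, It\^o's formula gives
\begin{equation}\label{ito}
d\la\phi,\rho_n\ra=\big(\la\nabla\phi,\op(\rho_n)\ra+\nu\la\Delta\phi,\rho_n\ra\big)dt+dM .
\end{equation}
The drift is at most $C\|\nabla^2\phi\|_\infty$, and the martingale satisfies $d\la M\ra\le\frac{2\nu}n\|\nabla\phi\|_\infty^2dt$. By compactness of $\PP$, there are $\delta'>0$ and finitely many smooth $\phi_k$ such that $\max_k|\la\phi_k,\gamma-\gamma'\ra|\le\delta'$ implies $d(\gamma,\gamma')\le\delta$. Apply the exponential martingale inequality to each $\phi_k$.
\end{proof}

\begin{prop}[Exponential tightness]\label{prop:tight}
The laws of $\rho_n$ are exponentially tight at speed $n/\nu_n$.
\end{prop}
\begin{proof}
Fix $a>0$. Use Lemma \ref{lem:short} with $\delta=1/j$ on consecutive intervals of length $h_j$. If $h_j$ is small enough, the probability that $\rho_n$ oscillates by more than $3/j$ within a time $h_j$ is at most $2^{-j}e^{-an/\nu_n}$ for all $n$. The paths for which this happens for no $j$ form a compact set, by the Arzel\`a--Ascoli theorem.
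\end{proof}

\subsection{Proof of the upper bound}
In the next two lemmas $b$ is any smooth divergence-free vector field on $\T^{2n}$, and $\bY$ is the diffusion with generator $\nu\Delta+b\cdot\nabla$.

\begin{lem}[Smoothing]\label{lem:nash}
There is an absolute constant $C$ such that
\[
\E_\bx|g(\bY(t))|\le\Big(\frac C{\nu t}\Big)^{n/2}\|g\|_{L^2(\T^{2n})},\qquad 0<\nu t\le1 .
\]
\end{lem}

\begin{lem}[Upper bound for tubes]\label{lem:gaffney}
Let $\mathcal C\subset[s,T]\times\T^{2n}$ be closed. Let $u(\bx)$ be the probability that the graph of $\bY$, started from $\bx$ at time $s$, stays in $\mathcal C$. Then
\[
\|u\|_{L^2(\T^{2n})}\le\exp\Big(-\frac1\nu\inf\frac14\int_s^T|\dot\bz-b(\bz)|^2dt\Big),
\]
where the infimum is over the $H^1$ paths $\bz$ whose graph lies in $\mathcal C$.
\end{lem}

\begin{prop}[Upper bound]\label{prop:upper}
Let $\rho\in C([0,T];\PP)$ and $a<\Ab(\rho)$. There are $\delta,s>0$ such that, for all $n$, $\nu$ and $\bx\in\X_n$,
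\[
P_\bx\big(d_T(\rho_n,\rho)\le\delta\big)\le\Big(\frac C{\nu s}\Big)^{n/2}e^{-an/\nu}.
\]
\end{prop}
\begin{proof}
Choose $\delta$ so that $\A(\sigma)\ge a$ for all vortex paths with $d_T(\sigma,\rho)\le3\delta$. Choose $s<\min(1,T)$ so that $d(\rho(t),\rho(s))\le\delta$ for $t\le s$, and so that the empirical measure of any solution of \eqref{sde} with $\nu=0$ moves by at most $\delta$ within a time $s$. The latter is possible by Lemma \ref{lem:short}. Let
\[
\mathcal C=\Big\{(t,\by):\ s\le t\le T,\ d(\rho^\by,\rho(t))\le\delta,\ \min_{i\ne j}|y_i-y_j|\ge\eps\Big\}.
\]
Take an $H^1$ path $\bz$ with graph in $\mathcal C$, and extend it backward to $[0,s]$ by the noiseless dynamics. Then $\rho^{\bz}$ is a vortex path within $3\delta$ of $\rho$, so \eqref{vortexaction} gives
\[
\frac14\int_s^T|\dot\bz-b(\bz)|^2dt\ge na .
\]
On $\mathcal C$ the drift $b$ agrees with the one built from $\K^\eps$. Apply Lemma \ref{lem:gaffney} to the regularized process on $[s,T]$, and Lemma \ref{lem:nash} on $[0,s]$. This gives the stated bound for the event that $d_T(\rho_n,\rho)\le\delta$ and all vortices stay more than $\eps$ apart on $[0,T]$. Let $\eps\to0$.
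\end{proof}

\subsection{Proof of the lower bound}
In this subsection $\nu=\nu_n\to0$, and $\bx$ ranges over $\X_n$.

\begin{lem}[Following a vortex path]\label{lem:track}
For every vortex path $\sigma$ and every $\delta>0$ there is $\eta'>0$ such that
\[
\liminf_{n\to\infty}\frac{\nu_n}n\log\inf_{d(\rho^\bx,\sigma(0))<\eta'}P_\bx\big(d_T(\rho_n,\sigma)<\delta\big)\ge-\A(\sigma)-\delta .
\]
\end{lem}

\begin{lem}[Changing the microscopic state]\label{lem:reset}
Let $\gamma\in\PP$ and $\alpha>0$. There are $\eta>0$ and $\tau\in(0,\alpha)$ with the following property. If $d(\gamma',\gamma)<\eta$ and $\eta'>0$, then for all large $n$
\[
\inf_{d(\rho^\bx,\gamma)<\eta}P_\bx\big(d(\rho_n(\tau),\gamma')<\eta'\big)\ge\tfrac12e^{-\alpha n/\nu_n}.
\]
\end{lem}

It is essential that $\eta$, $\tau$ and the exponent do not depend on $\gamma'$ or $\eta'$.

\begin{prop}[Lower bound]\label{prop:lower}
For every $\rho\in C([0,T];\PP)$ and $\delta>0$ there is $\eta>0$ such that
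\[
\liminf_{n\to\infty}\frac{\nu_n}n\log\inf_{d(\rho^\bx,\rho(0))<\eta}P_\bx\big(d_T(\rho_n,\rho)<3\delta\big)\ge-\Ab(\rho)-3\delta .
\]
\end{prop}
\begin{proof}
We may assume $\Ab(\rho)<\infty$. Let $c=c(\delta)$ be as in Lemma \ref{lem:short}. Take $\alpha<\min(\delta,c,1,T)$ so small that $d(\rho(t),\rho(t'))\le\delta$ whenever $|t-t'|\le\alpha$. Lemma \ref{lem:reset} with $\gamma=\rho(0)$ gives $\eta\le\delta$ and $\tau<\alpha$. Choose a vortex path $\sigma$ with
\[
d_T(\sigma,\rho)<\eta,\qquad \A(\sigma)\le\Ab(\rho)+\delta,
\]
and take $\eta'$ from Lemma \ref{lem:track}.

Since $c/\tau>\alpha$, Lemmas \ref{lem:short} and \ref{lem:reset} show that the event
\[
\sup_{t\le\tau}d(\rho_n(t),\rho^\bx)\le\delta,\qquad d(\rho_n(\tau),\sigma(0))<\eta'
\]
has probability at least $\frac14e^{-\alpha n/\nu_n}$ for large $n$. By the Markov property, Lemma \ref{lem:track} bounds from below the conditional probability that $d(\rho_n(\tau+t),\sigma(t))<\delta$ for all $t\le T$. On the intersection of these two events, $d_T(\rho_n,\rho)<3\delta$.
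\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
The bounds of Propositions \ref{prop:upper} and \ref{prop:lower} are uniform in the initial configuration, and $\nu_n\log(1/\nu_n)\to0$. Condition on $\bX(0)$ and use the LDP for $\rho_n(0)$. For every $\rho$ we obtain
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{\nu_n}n\log P(d_T(\rho_n,\rho)<\delta)
=\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac{\nu_n}n\log P(d_T(\rho_n,\rho)<\delta)=-\I_T(\rho).
\]
This gives the weak LDP \cite[Theorem 4.1.11]{DZ}. Together with Proposition \ref{prop:tight}, it gives the full LDP and the compactness of the level sets \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\section{Weighted $L^2$ estimates}\label{sec:l2}
\subsection{Proof of Lemma \ref{lem:nash}}
We follow Nash's argument and keep track of the dimension. For $r\ge1$,
\[
\#\{k\in\Z^{2n}:|k|^2\le nr\}\le e^n\Big(\sum_{j\in\Z}e^{-j^2/r}\Big)^{2n}\le(25r)^n .
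\]
Let $p(t)$ be the density of $\bY(t)$, and let $y=\|p\|_2^2$. The Fourier coefficients of $p$ are bounded by one, and $\dv b=0$. Hence
\[
\dot y=-2\nu\|\nabla p\|_2^2\le-8\pi^2\nu nr\,\big(y-(25r)^n\big).
\]
As long as $y^{1/n}\ge50$ we may take $r=y^{1/n}/50$, and we get $\frac d{dt}y^{-1/n}\ge c\nu$ with $c$ absolute. Since $y$ is non-increasing, $y^{1/n}\le\max\{50,(c\nu t)^{-1}\}$. The Cauchy--Schwarz inequality completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:gaffney}}
Let $W\ge0$ be a smooth function whose zero set is $\mathcal C$. For $\lambda>0$ put
\[
U(t,\bx)=\E_{t,\bx}\exp\Big(-\frac\lambda\nu\int_t^TW(r,\bY(r))\,dr\Big),\qquad
\Psi(t,\bx)=\inf_{\bz(t)=\bx}\int_t^T\Big(\frac14|\dot\bz-b(\bz)|^2+\lambda W(r,\bz)\Big)dr .
\]
Then $u\le U(s)$, and $U$ is a smooth solution of $\partial_tU+b\cdot\nabla U+\nu\Delta U=\lambda WU/\nu$.

The value function $\Psi$ is Lipschitz. At a point of differentiability, dynamic programming with the velocity $b-2\nabla\Psi$ gives
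\[
\partial_t\Psi+b\cdot\nabla\Psi-|\nabla\Psi|^2+\lambda W\ge0 .
\]
Integrating by parts and using $\dv b=0$, we find
\begin{align*}
\frac12\frac d{dt}\int U^2e^{2\Psi/\nu}
&=\int e^{2\Psi/\nu}\Big[\frac{U^2}\nu(\partial_t\Psi+b\cdot\nabla\Psi+\lambda W)+\nu|\nabla U|^2+2U\nabla U\cdot\nabla\Psi\Big]\\
&\ge\frac1\nu\int U^2e^{2\Psi/\nu}\big(\partial_t\Psi+b\cdot\nabla\Psi-|\nabla\Psi|^2+\lambda W\big)\ge0 .
\end{align*}
Since $U(T)=1$ and $\Psi(T)=0$, it follows that $\|u\|_2\le\exp(-\min\Psi(s,\cdot)/\nu)$.

Let $\lambda\to\infty$. If $\min\Psi(s,\cdot)$ stays bounded, then almost minimizing paths are bounded in $H^1$. A subsequence converges uniformly to a path with graph in $\mathcal C$. By lower semicontinuity, $\lim_\lambda\min\Psi(s,\cdot)$ is at least the infimum in the statement.\qed

\section{Perturbed dynamics near a vortex path}\label{sec:track}
\begin{proof}[Proof of Lemma \ref{lem:track}]
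By approximation in $H^1$, keeping $z_k(0)$ fixed, we may assume that the curves $z_k$ are smooth. Constants in this proof depend on $\sigma$. Choose $r_0<\frac18$ so that the curves are always more than $4r_0$ apart. With $v_k$ as in \eqref{vortexaction}, set
\[
\chi_k=\zeta\Big(\frac{|x-z_k(t)|}{2r_0}\Big),\qquad v=\sum_kv_k(t)\chi_k,\qquad
\phi=\sum_k\chi_k|x-z_k(t)|^2+1-\sum_k\chi_k .
\]
On the ball $O_k=B_{r_0}(z_k(t))$ we have $\phi=|x-z_k|^2$ and $v=v_k$. Outside these balls, $\phi\ge r_0^2$. The function
\[
D(t,\gamma)=\la\phi(t),\gamma\ra+\sum_k\big(\la\chi_k(t),\gamma\ra-m_k\big)^2
\]
is continuous on $[0,T]\times\PP$ and vanishes exactly when $\gamma=\sigma(t)$.

\emph{Step 1. A stability estimate.} Write $\mathcal L\psi=\la\partial_t\psi+v\cdot\nabla\psi,\gamma\ra+\la\nabla\psi,\op(\gamma)\ra$. We claim that, for every $\gamma\in\PP$,
\begin{equation}\label{stab}
|\mathcal L\chi_k|+|\mathcal L\phi|\le CD(t,\gamma).
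\end{equation}
All the integrands are bounded, and the complement of $\bigcup_kO_k$ has mass at most $CD$. So we may restrict every integration variable to $\bigcup_kO_k$. The derivatives of $\chi_k$ vanish there, which proves the bound on $\mathcal L\chi_k$.

In $\mathcal L\phi$, a pair $x,y$ in the same ball contributes $(x-y)\cdot\K(x-y)$. By \eqref{kbound} this is $O(\phi(x)+\phi(y))$. The remaining terms add up to
\[
2\sum_k\sum_{l\ne k}\int_{O_k}(x-z_k)\cdot\Big[\int_{O_l}\K(x-y)\gamma(dy)-m_l\K(z_k-z_l)\Big]\gamma(dx).
\]
The bracket is $O(|x-z_k|+\sqrt D)$, and \eqref{stab} follows.

\emph{Step 2. Change of measure.} Let $P^v_\bx$ be the law obtained by adding the drift $v(t,X_i)$ to \eqref{sde}, and let $W_i$ be the Brownian motions under this law. It\^o's formula and \eqref{stab} give
\[
dD(t,\rho_n)\le C\big(D(t,\rho_n)+\nu\big)dt+dM,\qquad d\la M\ra\le C\frac\nu n\,dt .
\]
Fix $\delta'\in(0,\delta)$. By Gronwall's and Doob's inequalities there is $\eta'>0$ such that $P^v_\bx(d_T(\rho_n,\sigma)<\delta')\to1$, uniformly over $d(\rho^\bx,\sigma(0))<\eta'$. By Girsanov's theorem,
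\[
\log\frac{dP_\bx}{dP^v_\bx}=-\frac1{\sqrt{2\nu}}\sum_i\int_0^Tv(t,X_i)\cdot dW_i-\frac n{4\nu}\int_0^T\la|v|^2,\rho_n\ra\,dt .
\]
The first term has variance $O(n/\nu)$, so it is $o(n/\nu)$ in probability, uniformly in $\bx$. On the event $d_T(\rho_n,\sigma)<\delta'$, the second is at least $-\frac n\nu(\A(\sigma)+C\delta')$. It remains to take $C\delta'\le\delta$.
\end{proof}

\section{Changing the microscopic state}\label{sec:reset}
In this section we work with the kernel $\K^\eps$. No constant or threshold depends on $\eps$, and $C$ denotes an absolute constant.

Fix $\bz\in\T^{2n}$ and a scale $\ell\le1$. We write configurations as $\bz+\ell\xi$ with $\xi\in\R^{2n}$, and measure time in units of $\ell^2$. The generator becomes $\nu\Delta+\beta\cdot\nabla$, where
\[
\beta_i(\xi)=\frac1n\sum_{j\ne i}K(a_{ij}+\xi_i-\xi_j),\qquad K(y)=\ell\,\K^\eps(\ell y),\qquad a_{ij}=\frac{z_i-z_j}\ell .
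\]
Here $z_i-z_j$ is a shortest representative. The field $\beta$ is smooth, periodic and divergence free.

Let $G$ be the standard Gaussian density on $\R^{2n}$. For a probability density $F$ and a weight $\mu$ we put
\[
M=\int F|\xi|^2,\quad S=\int F\log F,\quad I=\int\frac{|\nabla F|^2}F,\quad
H=\int F\log\frac F\mu,\quad J=\int F\Big|\nabla\log\frac F\mu\Big|^2 .
\]
We use two standard logarithmic Sobolev inequalities \cite{Gro,BGL}. The first is
\begin{equation}\label{lsi}
S\le\lambda I-n\log(4\pi e^2\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}
The second is the Bakry--\'Emery inequality: $H\le J/2$ if $\mu$ is a probability density on a convex set and $-\nabla^2\log\mu\ge\mathrm{Id}$.

\subsection{Three estimates on the drift}
The idea of controlling the singular drift by the Fisher information comes from \cite{FHM}. Part (2) below is where the small constant is gained.

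\begin{lem}\label{lem:drift}
\leavevmode
\begin{enumerate}
\item There is an absolute $C_0\ge1$ such that $\int F|\beta\cdot\xi|\le C_0\sqrt M(\sqrt I+\sqrt n)$ for all $\bz$, $\ell$ and $F$.
\item Let $\gamma\in\PP$, $R\ge1$ and $\vartheta>0$. For each sufficiently small $\ell$ there is $\eta>0$ such that, for all $n$ and all $\bz$ with $d(\rho^\bz,\gamma)<2\eta$,
\begin{equation}\label{small}
\int g|\beta\cdot\xi|\le\vartheta\sqrt n\int\big(|\nabla g|+\sqrt n\,g\big)
\end{equation}
for every non-negative $C^1$ function $g$ supported in $\{|\xi|^2\le Rn\}$.
\item There is a vector field $w$ with $\dv(G(\beta-w))=0$ and $|w|^2\le C(n+|\xi|^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|K(y)|\le C/\mathrm{dist}(y,\ell^{-1}\Z^2)$, and $\dv(y/|y|)=1/|y|$ in the plane. An integration by parts near each lattice point gives the Hardy inequality
\begin{equation}\label{hardy}
\int_{\R^2}g(y)|K(a-y)|\,dy\le C\int_{\R^2}(|\nabla g|+g)\,dy,\qquad g\ge0,\ a\in\R^2 .
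\end{equation}
We write $K_{ij}=K(a_{ij}+\xi_i-\xi_j)$.

(1) Start from $|\beta\cdot\xi|\le\frac1n\sum_{i\ne j}|\xi_i||K_{ij}|$, and apply \eqref{hardy} in the variable $\xi_j$. This gives
\[
\int F|\beta\cdot\xi|\le\frac Cn\sum_{i,j}\int|\xi_i|\,(|\nabla_jF|+F)\le C\int|\xi|\,\big(|\nabla F|+\sqrt nF\big).
\]
Now use the Cauchy--Schwarz inequality.

(2) Let $L\ge4$ and $\ell\le1/(6L)$. Write $\|g\|=\sqrt n\int(|\nabla g|+\sqrt ng)$. Since $K$ is odd,
\[
|\beta\cdot\xi|\le\frac1{2n}\sum_{i\ne j}T_{ij},\qquad T_{ij}=|K_{ij}\cdot(\xi_i-\xi_j)| .
\]

\emph{Large displacements.} If $\max(|\xi_i|,|\xi_j|)>L$, then
\[
T_{ij}\le2\big(|\xi_i|\one_{|\xi_i|>L}+|\xi_j|\one_{|\xi_j|>L}\big)|K_{ij}| .
\]
For the first summand apply \eqref{hardy} in $\xi_j$, and for the second apply it in $\xi_i$. On the support of $g$ we have $\frac1n\sum_i|\xi_i|\one_{|\xi_i|>L}\le R/L$. So these terms contribute at most $CRL^{-1}\|g\|$. In the remaining cases $|\xi_i-\xi_j|\le2L$.

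\emph{Distant pairs.} If $|a_{ij}|>L^2$, then $|K_{ij}|\le C/L^2$ and $T_{ij}\le C/L$. The contribution is at most $CL^{-1}\|g\|$.

\emph{Close pairs.} If $|a_{ij}|<1/L$, write $\xi_i-\xi_j=y-a_{ij}$, where $|y|\le3L$. The second bound in \eqref{kbound} gives $T_{ij}\le|K_{ij}|/L+C\ell^2L^2$. By \eqref{hardy}, the contribution is at most $C(L^{-1}+\ell^2L^2)\|g\|$.

\emph{Intermediate pairs.} Let $n_j$ be the number of indices $i$ with $1/L\le|a_{ij}|\le L^2$, and let
\[
\theta=\frac1{n^2}\sum_jn_j=(\rho^\bz\otimes\rho^\bz)\{\ell/L\le|x-y|\le\ell L^2\}.
\]
Here $T_{ij}\le2L|K_{ij}|$, and $\sum_j(n_j/n)^2\le n\theta$. By \eqref{hardy}, the contribution is at most
\[
CL\sum_j\frac{n_j}n\int(|\nabla_jg|+g)\le CL\sqrt\theta\,\|g\| .
\]

Altogether, \eqref{small} holds with the constant $C(R/L+\ell^2L^2+L\sqrt\theta)$. Choose $L$ large first. The closed set $\{\ell/L\le|x-y|\le\ell L^2\}$ lies in $\{0<|x-y|\le\ell L^2\}$, so its $\gamma\otimes\gamma$ measure tends to zero with $\ell$, even if $\gamma$ has atoms. Choose $\ell$ small next. Finally choose $\eta$, using the upper semicontinuity of the measure of a closed set.

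(3) Fix $i<j$ and put $y=\xi_i-\xi_j$. Then $K(a_{ij}+y)=\sum_{y_*}k_{y_*}(y)+O(1)$, where $y_*$ runs over $-a_{ij}+\ell^{-1}\Z^2$. The fields $k_{y_*}$ have disjoint supports. Each is $(y-y_*)^\perp$ times a function of $|y-y_*|$, and $|k_{y_*}|\le|y-y_*|^{-1}$. Define
\[
w_{ij}(y)=K(a_{ij}+y)-\sum_{y_*}k_{y_*}(y)\,\zeta\big((1+|y_*|)|y-y_*|\big)\,e^{(|y|^2-|y_*|^2)/4}.
\]
The field $e^{-|y|^2/4}(K(a_{ij}+y)-w_{ij}(y))$ is a sum of rotations with radial amplitudes, so it is divergence free. On the support of the cut-off,
\[
\big||y|^2-|y_*|^2\big|\le2(1+|y_*|)|y-y_*|\le2 .
\]
Consequently, on the support of $k_{y_*}$,
\[
|w_{ij}(y)|\le C+C\min\{|y-y_*|^{-1},1+|y_*|\}\le C(1+|y|),
\]
and elsewhere $|w_{ij}|\le C$.

Let $w$ be the sum over $i<j$ of the fields with component $w_{ij}/n$ at $i$ and $-w_{ij}/n$ at $j$. For each pair, $G$ is $e^{-|y|^2/4}$ times a function of $\xi_i+\xi_j$ and of the other variables. Hence $\dv(G(\beta-w))=0$. Moreover $|w_i|\le\frac Cn\sum_j(1+|\xi_i|+|\xi_j|)$, which gives the bound on $|w|^2$.
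\end{proof}

\subsection{Reverse hypercontractivity}
\begin{lem}\label{lem:reverse}
Let $\kappa>0$ be below an absolute constant, and let $t_\kappa=\kappa^3+4/\kappa$. There is $\nu_0(\kappa)>0$ such that the following holds for all $\nu\le\nu_0(\kappa)$ and all $n$. Assume \eqref{small} with $R=\kappa^{-2}$ and $\vartheta=\kappa^3$. Let
\[
|\xi^0|^2\le n,\qquad A\subset\{|\xi-\xi^0|^2\le n\nu^2\},\qquad |A|\ge e^{-n/\sqrt\nu}.
\]
Let $f$ be a periodic solution of $\partial_tf=\nu\Delta f\pm\beta\cdot\nabla f$ for $t>8\nu^3$, with $\one_A\le f(8\nu^3)\le1$. Then
\[
\nu\int G\log f(t_\kappa)\ge-Cn\kappa\log(1/\kappa).
\]
\end{lem}
\begin{proof}
For $t>8\nu^3$ the function $f$ is smooth and periodic, with $0<f\le1$. This justifies the integrations by parts below. Given an exponent $q(t)\in(0,\frac12]$ and a weight $\mu(t,\xi)$, put
\[
\Lambda=\frac1q\log\int f^q\mu,\qquad F=\frac{f^q\mu}{\int f^q\mu},\qquad
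\mathcal D=\int F\beta\cdot\nabla\log f=-\frac1q\int F\beta\cdot\nabla\log\mu .
\]
Note that $J=q^2\int F|\nabla\log f|^2$. Differentiation gives
\[
\dot\Lambda=\frac{\dot q}{q^2}H+\frac1q\int F\partial_t\log\mu+\frac{\nu(1-q)}{q^2}J-\nu\int F\nabla\log\mu\cdot\nabla\log f\pm\mathcal D,
\]
and therefore
\begin{equation}\label{master}
\dot\Lambda\ge\frac{\dot q}{q^2}H+\frac1q\int F\partial_t\log\mu+\frac\nu{4q^2}J-\nu\int F|\nabla\log\mu|^2-|\mathcal D| .
\end{equation}
We lower $q$ from $\frac12$ to $0$ in three steps, with a different weight in each.

\emph{Step 1. From $q=\frac12$ to $q=\nu/\kappa$.} In this step we move the origin to $\xi^0$. This is allowed because Lemma \ref{lem:drift}(1) holds for every $\bz$. For $8\nu^3\le t\le\kappa^3$ take
\[
k=t^{1/3},\qquad q=\nu/k,\qquad V=24C_0^2k^2,\qquad\mu=e^{-|\xi|^2/(2V)} .
\]
Then $H=S+M/(2V)$ and $J=I-4n/V+M/V^2$. Lemma \ref{lem:drift}(1) gives
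\[
\nu|\mathcal D|\le\frac{C_0k}V\sqrt M(\sqrt I+\sqrt n)\le\frac{k^2}8(I+n)+\frac{4C_0^2M}{V^2}.
\]
So \eqref{master} yields
\[
\nu\dot\Lambda\ge-\dot kS+\frac{k^2}8I+\Big(\frac{\dot k}{2V}-\frac{4C_0^2}{V^2}\Big)M+\Big(\frac{k^2}4-\nu^2\Big)\frac M{V^2}-n .
\]
The first bracket vanishes because $\dot k=1/(3k^2)$. The second is non-negative because $k\ge2\nu$. By \eqref{lsi} with $\lambda=\frac38k^4$,
\[
\nu\dot\Lambda\ge-4n\dot k\log(1/k)-n .
\]
At the initial time, $\Lambda\ge2\log|A|-n\ge-3n/\sqrt\nu$. Hence $\nu\Lambda(\kappa^3)\ge-Cn\kappa\log(1/\kappa)$ for small $\nu$. This says that $\int f^{\nu/\kappa}\mu\ge\kappa^{Cn}$ at time $\kappa^3$.

As $f\le1$, the region at distance more than $\sqrt n$ from $\xi^0$ contributes at most $e^{-n/(4V)}(4\pi V)^n$ to this integral, where $V=24C_0^2\kappa^2$. For small $\kappa$ this is less than $\frac12\kappa^{Cn}$. Returning to the original coordinates, we have
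\begin{equation}\label{step1}
\int_{|\xi|^2\le4n}f(\kappa^3)^{\nu/\kappa}\,d\xi\ge\tfrac12\kappa^{Cn}.
\end{equation}

\emph{Step 2. From $q=\nu/\kappa$ to $q=\nu\kappa$.} Take $\dot q=-\nu/4$, so that this step lasts a time $4/\kappa-4\kappa$. As weight take the probability density
\[
\mu=c_n\Big(1-\frac{|\xi|^2}{Rn}\Big)_+^{Rn/2},\qquad c_n=(2\pi)^{-n}\prod_{j=1}^n\Big(1+\frac{2j}{Rn}\Big).
\]
It satisfies $\mu\le e^{2n/R}G$ everywhere, and $\mu\ge e^{-Cn}$ on $\{|\xi|^2\le4n\}$. By \eqref{step1}, this step starts with $\nu\Lambda\ge-Cn\kappa\log(1/\kappa)$.

Let $\omega=(1-|\xi|^2/(Rn))^{-1}\ge1$ on the support of $\mu$. Then
\[
\nabla\log\mu=-\omega\xi,\qquad\omega^2|\xi|^2=Rn\,\omega(\omega-1),\qquad|\nabla\omega|\le\omega^2,\qquad-\nabla^2\log\mu\ge\mathrm{Id}.
\]
Expand the square in $J$ and integrate by parts. Since $R\ge16$,
\[
J=I+\int F\Big[\Big(1-\frac4{Rn}\Big)\omega^2|\xi|^2-4n\omega\Big]\ge I+n\int F(8\omega^2-12\omega)\ge I+n\int F\omega^2-6n .
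\]
It follows that $\int F|\nabla\log\mu|^2\le R(J+6n)$. Applying \eqref{small} to $g=F\omega$, we also get
\[
q|\mathcal D|\le\kappa^3\Big(\frac12I+\frac52n\int F\omega^2\Big)\le3\kappa^3(J+6n).
\]
With $H\le J/2$, inequality \eqref{master} becomes
\[
\dot\Lambda\ge\frac\nu{8q^2}J-\Big(\nu R+\frac{3\kappa^3}q\Big)(J+6n).
\]
Because $q\le\nu/\kappa$, the total coefficient of $J$ is non-negative for $\kappa\le\frac17$ and small $\nu$. Because $q\ge\nu\kappa$, we then have $\nu\dot\Lambda\ge-Cn\kappa^2$. So $\nu\Lambda$ decreases by at most $Cn\kappa$ during this step.

\emph{Step 3. From $q=\nu\kappa$ to $q=0$.} Replace the weight by $\mu=G$. This lowers $\nu\Lambda$ by at most $2n/(R\kappa)=2n\kappa$. Continue with $\dot q=-\nu/4$ for a time $4\kappa$, which ends at $t_\kappa$.

Now $J=I-4n+M$, so $M\le J+4n$. Lemma \ref{lem:drift}(3) gives $\mathcal D=\int Fw\cdot\nabla\log f$, and hence
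\[
|\mathcal D|\le\frac\nu{16q^2}J+\frac4\nu\int F|w|^2\le\frac\nu{16q^2}J+\frac C\nu(J+n).
\]
Use $H\le J/2$ and $q\le\nu\kappa$ in \eqref{master}. For small $\kappa$,
\[
\nu\dot\Lambda\ge\frac J{16\kappa^2}-C(J+n)\ge-Cn .
\]
So $\nu\Lambda$ again decreases by at most $Cn\kappa$. As $t\uparrow t_\kappa$ we have $q\to0$, and $\Lambda$ tends to $\int G\log f(t_\kappa)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reset}}
Choose $\kappa$ so that $2C\kappa\log(1/\kappa)\le\alpha/2$, where $C$ is the constant of Lemma \ref{lem:reverse}. Take $\ell$ and $\eta$ from Lemma \ref{lem:drift}(2) with $R=\kappa^{-2}$ and $\vartheta=\kappa^3$, so small that
\[
\tau:=2\ell^2t_\kappa<\alpha,\qquad4\eta\le\ell .
\]
These choices involve only $\gamma$ and $\alpha$.

Let $\mathsf P_t$ be the semigroup of the regularized process on $\T^{2n}$. Its adjoint $\mathsf P_t^*$ has the opposite drift. Write $\nu=\nu_n$ and $s=\ell^2(t_\kappa-8\nu^3)$, and define
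\[
\Gamma=\{\by:d(\rho^\by,\gamma')<\eta'\},\qquad
A_0=\{\by:\ d(\rho^\by,\gamma)<2\eta,\ \mathsf P_{2s}\one_\Gamma(\by)<e^{-\alpha n/\nu}\}.
\]
We claim that, for large $n$,
\begin{equation}\label{badset}
|A_0|\le e^{-n/(2\sqrt\nu)} .
\end{equation}

Suppose not. Divide $\T^{2n}$ into equal cubes whose side lies between $\nu\ell/4$ and $\nu\ell/2$. There are at most $(4/(\nu\ell))^{2n}$ of them. For large $n$, one of them meets $A_0$ in a set $A$ with $|A|\ge e^{-n/\sqrt\nu}$. Pick $\bz\in A$.

For large $n$ there is also a configuration $\by$ with $d(\rho^\by,\gamma')<\min(\eta,\eta'/2)$. Then $d(\rho^\by,\rho^\bz)<4\eta\le\ell$. After relabelling the points of $\by$, we have $|\by-\bz|^2\le n\ell^2$. Let $B$ be the cube of side $\nu\ell$ centred at $\by$. For large $n$, $B\subset\Gamma$ and $|B|\ge e^{-n/\sqrt\nu}$.

In the variables $\xi$ centred at $\bz$, Lemma \ref{lem:reverse} applies to $f_1=\mathsf P_s^*\one_A$ with $\xi^0=0$. It also applies to $f_2=\mathsf P_s\one_B$ with $\xi^0=(\by-\bz)/\ell$. The image of $G$ on $\T^{2n}$ has density at most $(2/\ell)^{2n}$. By Jensen's inequality,
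\[
e^{-\alpha n/\nu}\ge\int_A\mathsf P_{2s}\one_B=\int_{\T^{2n}}f_1f_2\ge\Big(\frac\ell2\Big)^{2n}\exp\int G\log(f_1f_2)\ge\Big(\frac\ell2\Big)^{2n}e^{-\alpha n/(2\nu)} .
\]
This is false for small $\nu$, which proves \eqref{badset}.

Now start the process at $\bx$ with $d(\rho^\bx,\gamma)<\eta$, and run it for the time $\tau-2s=16\nu^3\ell^2$. By Lemma \ref{lem:short}, its empirical measure is then within $2\eta$ of $\gamma$ with probability tending to one. By Lemma \ref{lem:nash} and \eqref{badset}, it lies in $A_0$ with probability at most
\[
\Big(\frac C{\nu^4\ell^2}\Big)^{n/2}e^{-n/(4\sqrt\nu)}\longrightarrow0 .
\]
Both estimates are uniform in $\bx$ and $\eps$. Therefore $\mathsf P_\tau\one_\Gamma(\bx)\ge\frac12e^{-\alpha n/\nu}$ for large $n$. Let $\eps\to0$.\qed

\section{Identification of the rate function}\label{sec:rate}
We now prove Theorem \ref{thm:rate}.

\subsection{Lower semicontinuity of the action}
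We show that $\A$ is lower semicontinuous. This gives part (1), and with it case (2)(a).

Let $\rho_j\to\rho$, with controls $v_j$ whose costs in \eqref{action} tend to $a<\infty$. Along a subsequence, $v_j\rho_j\,dt$ converges weakly to $v\rho\,dt$, and the cost of $v$ is at most $a$ \cite[Theorem 5.4.4]{AGS}. It remains to pass to the limit in $\op$. A diagonal defect, as studied by Poupaud \cite{Pou}, could appear at the atoms of $\rho$, and we must exclude it.

Let $\Xi(y)$ be the symmetric part of $\zeta(4|y|)\,y\otimes y^\perp/(4\pi|y|^2)$, with $\Xi(0)=0$. For smooth $\phi$, the function
\[
\tfrac12(\nabla\phi(x)-\nabla\phi(y))\cdot\K(x-y)-\nabla^2\phi(x):\Xi(x-y)
\]
extends continuously by zero to the diagonal. Along a further subsequence, the measures $\Xi(x-y)\,\rho_j\otimes\rho_j\,dt$ converge to $\Xi'(t,x,y)\,\rho\otimes\rho\,dt$. The density $\Xi'$ is bounded and equals $\Xi(x-y)$ off the diagonal. Put $m(t,x)=\rho(t,\{x\})$ and $D(t,x)=\Xi'(t,x,x)$. The limit equation is
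\begin{equation}\label{defect}
\frac d{dt}\la\phi,\rho\ra=\la\nabla\phi,\op(\rho)\ra+\la v\cdot\nabla\phi+m\,D:\nabla^2\phi,\rho\ra .
\end{equation}

Let $\Psi(x,y)$ be smooth and symmetric. By Fourier expansion and the product rule, $\frac12\frac d{dt}\la\Psi,\rho\otimes\rho\ra$ equals the right side of \eqref{defect} with $\phi=\int\Psi(\cdot,y)\rho(t,dy)$. Given a smooth field $Q$ of symmetric matrices, take
\[
\Psi(x,y)=(x-y)\cdot(Q(x)+Q(y))(x-y)\ \zeta(|x-y|/\ell).
\]
As $\ell\to0$ we have $\Psi=O(\ell^2)$ and $\nabla\phi=O(\ell)$. The Hessian $\nabla^2\phi$ stays bounded and converges pointwise to $4mQ$. The integrand of $\la\nabla\phi,\op(\rho)\ra$ is bounded, and it tends to zero at each pair $x\ne y$. By dominated convergence,
\[
\int_s^t\la m^2D:Q,\rho\ra\,dr=0\qquad\text{for all }s<t\text{ and all }Q .
\]
Hence $mD=0$ almost everywhere for $\rho\,dt$. So $v$ is a control for $\rho$, and $\A(\rho)\le a$.

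\subsection{Paths in Onsager's class}
Assume \eqref{onsager}. By part (1), it suffices to prove $\Ab(\rho)\le\A(\rho)$ when $\A(\rho)<\infty$.

\emph{Step 1. Mollification.} We use a commutator estimate of the type introduced in \cite{CET}. Let $\Phi(h)=c\,e^{-\sqrt{1+|h|^2}}$ be a probability density on $\R^2$, and let $\Phi_\ell$ be the periodization of $\ell^{-2}\Phi(\cdot/\ell)$. Then $\Phi_\ell>0$ and $|\nabla\Phi_\ell|\le\Phi_\ell/\ell$. A subscript $\ell$ on $\rho$, $\K$ or a test function denotes convolution with $\Phi_\ell$.

For $\gamma\in\PP$ and a smooth vector field $\varphi$, we claim that
\begin{equation}\label{comm}
\big|\la\varphi_\ell,\op(\gamma)\ra-\la\varphi,\op(\gamma_\ell)\ra\big|\le C\int\Theta_\ell\,(\Phi_\ell*|\varphi|^2)^{1/2}d\gamma,
\qquad\Theta_\ell(x)=\int\frac{\ell\,\gamma(dy)}{(\ell+|x-y|)^2}.
\end{equation}
Both pairings are integrals against $\gamma(dx)\gamma(dy)$. For the second, the integrand is
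\[
\int_{\R^2}\Phi(h)\,\varphi(x+\ell h)\cdot\K_\ell(x-y+\ell h)\,dh .
\]

If $|x-y|\le\ell$, each of the two integrands is at most $C\ell^{-1}(\Phi_\ell*|\varphi|)(x)$. Indeed $|\K_\ell|\le C/\ell$, and $|\nabla\varphi_\ell|\le C\ell^{-1}(\Phi_\ell*|\varphi|)(x)$ on $B_\ell(x)$.

On $\{|x-y|>\ell\}$ we undo the symmetrization, so that the first integrand becomes $\varphi_\ell(x)\cdot\K(x-y)$. We then use
\[
|\K(w)-\K_\ell(w+\ell h)|\le C(1+|h|)^2\,\ell/|w|^2,\qquad|w|>\ell .
\]
If $\ell|h|\ge|w|/4$, this holds because both kernels are $O(1/\ell)$. Otherwise write $\K_\ell(w+\ell h)=\int\Phi(h')\K(w+\ell h+\ell h')\,dh'$. Use the mean value theorem where $\ell|h'|\le|w|/4$, and note that the rest of the integral is $O(\ell^{-1}e^{-c|w|/\ell})$. The Cauchy--Schwarz inequality in $h$ now gives \eqref{comm}.

By the Riesz representation theorem, $2\A(\rho)^{1/2}$ is the supremum of $\la\partial_t\rho+\dv\op(\rho),\phi\ra$ over $\phi\in C_c^\infty((0,T)\times\T^2)$ with $\int\!\!\int|\nabla\phi|^2d\rho\,dt\le1$. Test the equation of $\rho$ with $\phi_\ell$, and use Jensen's inequality and \eqref{comm}. We obtain
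\[
\A(\rho_\ell)^{1/2}\le\A(\rho)^{1/2}+C\|\Theta_\ell\|_{L^2(\rho\,dt)},
\]
where $\Theta_\ell$ is computed from $\rho(t)$ at each time. Furthermore,
\[
\Theta_\ell(t,x)\le C\sum_{j\ge0}2^{-j}\,\frac{\rho(t,B_{2^j\ell}(x))}{2^j\ell}.
\]
By \eqref{onsager}, the norm of $r^{-1}\rho(t,B_r(x))$ in $L^2(\rho\,dt)$ is bounded in $r>0$ and tends to zero with $r$. Hence $\limsup_{\ell\to0}\A(\rho_\ell)\le\A(\rho)$. Since $\Ab$ is lower semicontinuous, it remains to show that $\Ab(\rho_\ell)\le\A(\rho_\ell)$.

\emph{Step 2. Discretization.} This is the classical consistency estimate for the point vortex method; compare \cite{GHL}. The density $\rho_\ell$ is bounded below. Its spatial derivatives are bounded, and $\partial_t\rho_\ell\in L^2_tC^k_x$ for every $k$. Let $u=\K*\rho_\ell$. The optimal control is $v=\nabla p$, where
\[
\dv(\rho_\ell\nabla p)=-\partial_t\rho_\ell-\dv(\rho_\ell u).
\]
By elliptic regularity, $v\in L^2_tC^1_x$. The flow $Y_t$ of $u+v$ is thus bi-Lipschitz, uniformly in $t$, and it carries $\rho_\ell(0)$ to $\rho_\ell(t)$.

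Divide $\T^2$ into squares $Q_k$ of side $h$ and centre $x_k$. Put $m_k=\rho_\ell(0,Q_k)$ and $z_k(t)=Y_t(x_k)$. This defines vortex paths $\sigma_h\to\rho_\ell$. Since $|\nabla\K(x)|\le C|x|^{-2}$,
\[
\Big|u(t,z_k)-\sum_{l\ne k}m_l\K(z_k-z_l)\Big|\le Ch+C\sum_{l\ne k}\frac{h^3}{|x_k-x_l|^2}\le Ch\log\frac1h ,
\]
with $C$ depending on $\rho_\ell$. By \eqref{vortexaction}, $\A(\sigma_h)\to\A(\rho_\ell)$. This proves (2)(b).

\subsection{Vortex sheets and smooth paths}
Let $\rho$ be a regular vortex sheet, and let
\[
U(t,\theta)=\int_0^{1/2}\big[\K(z(t,\theta)-z(t,\theta+s))+\K(z(t,\theta)-z(t,\theta-s))\big]ds
\]
be its Birkhoff--Rott velocity. The integrand is bounded, because $\K$ is odd and $z$ is a $C^2$ embedding. It is continuous for $s\ne0$. Hence $\op(\rho)=U\rho$, and the Riemann sums of this integral converge uniformly in $(t,\theta)$.

A divergence-free measure carried by the curve is a constant multiple of $\partial_\theta z\,d\theta$. So the controls for $\rho$ are the fields $v=\partial_tz-U+c(t)\partial_\theta z$. Minimizing the cost at each time gives a continuous function $c$. Give equal weights to the $N$ curves
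\[
z_k(t)=z\Big(t,\frac kN+\int_0^tc(r)\,dr\Big).
\]
As $N\to\infty$, these vortex paths converge to $\rho$, and by \eqref{vortexaction} their actions converge to $\A(\rho)$. With part (1), this proves (2)(c).

Finally we prove (3). Smooth paths satisfy \eqref{onsager}, so $\A=\Ab$ on them. Since $\Ab$ is lower semicontinuous, the envelope over smooth paths is at least $\Ab$.

Conversely, let $\sigma$ be a vortex path, whose curves we may assume to be smooth. Replace each $\delta_{z_k(t)}$ by a smooth radial probability density supported in $B_\ell(z_k(t))$. By \eqref{kernel}, the velocity on the $k$-th ball is the sum of $\sum_{l\ne k}m_l\K(z_k-z_l)$, an error $O(\ell)$, and a rotation about $z_k$. The rotation leaves the radial density invariant. So the new path has a control equal to $v_k+O(\ell)$ on that ball, and its action is at most $\A(\sigma)+o(1)$ as $\ell\to0$. The envelope over smooth paths is therefore at most $\Ab$.\qed

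\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Bor} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982).
\bibitem{CG} C. Chen and H. Ge, Sample-path large deviation principle for a 2-D stochastic interacting vortex dynamics with singular kernel, arXiv:2205.11013.
\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21 (2008).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
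\bibitem{Dav} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).
\bibitem{DG} D. A. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, \emph{Stochastics} 20 (1987).
\bibitem{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{FS} J. Feng and A. \'Swi\c{e}ch, Optimal control for a mixed flow of Hamiltonian and gradient type in space of probability measures, \emph{Trans. Amer. Math. Soc.} 365 (2013).
\bibitem{FHM} N. Fournier, M. Hauray and S. Mischler, Propagation of chaos for the 2D viscous vortex model, \emph{J. Eur. Math. Soc.} 16 (2014).
\bibitem{Gaf} M. P. Gaffney, The conservation property of the heat equation on Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 12 (1959).
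\bibitem{GHL} J. Goodman, T. Y. Hou and J. Lowengrub, Convergence of the point vortex method for the 2-D Euler equations, \emph{Comm. Pure Appl. Math.} 43 (1990).
\bibitem{Gro} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975).
\bibitem{GZ} A. Guionnet and O. Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002); addendum, 216 (2004).
\bibitem{HC} E. Hess-Childs, Large deviation principles for singular Riesz-type diffusive flows, arXiv:2312.02904.
\bibitem{HHMT} J. Hoeksema, T. Holding, M. Maurelli and O. Tse, Large deviations for singularly interacting diffusions, arXiv:2002.01295.
\bibitem{JW} P.-E. Jabin and Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, \emph{Invent. Math.} 214 (2018).
\bibitem{JSW} X. Ji, Y. Sun and Z. Wu, Dean--Kawasaki equation with Biot--Savart and Keller--Segel interactions: existence and large deviations, arXiv:2605.13479.
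\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{MP} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler flows, \emph{Comm. Math. Phys.} 154 (1993).
\bibitem{Mos} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).
\bibitem{NS} Q. H. Nguyen and S. Serfaty, Singular mean-field limits via a multiscale mollification metric, arXiv:2607.10686.
\bibitem{Ons} L. Onsager, Statistical hydrodynamics, \emph{Nuovo Cimento} 6, Suppl. 2 (1949).
\bibitem{Orr} C. Orrieri, Large deviations for interacting particle systems: joint mean-field and small-noise limit, arXiv:1810.12636.
\bibitem{Osa86} H. Osada, Propagation of chaos for the two dimensional Navier--Stokes equation, \emph{Proc. Japan Acad. Ser. A} 62 (1986).
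\bibitem{Osa87} H. Osada, Diffusion processes with generators of generalized divergence form, \emph{J. Math. Kyoto Univ.} 27 (1987).
\bibitem{Pes} V. Pesce, Large deviations for mean field particle systems via analysis on spaces of measures, arXiv:2610.06333.
\bibitem{Pou} F. Poupaud, Diagonal defect measures, adhesion dynamics and Euler equation, \emph{Methods Appl. Anal.} 9 (2002).
\bibitem{Ros} M. Rosenzweig, Mean-field convergence of point vortices without regularity, arXiv:2004.04140.
\bibitem{Sch} S. Schochet, The point-vortex method for periodic weak solutions of the 2-D Euler equations, \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows, \emph{Duke Math. J.} 169 (2020).
\bibitem{Tak} S. Takanobu, On the existence and uniqueness of SDE describing an $n$-particle system interacting via a singular potential, \emph{Proc. Japan Acad. Ser. A} 61 (1985).
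\end{thebibliography}
\end{document}
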